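\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\OL}{{\rm OL}}
\newcommand{\TL}{{\rm OL}_{\bS_1}}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Normal operators and trace class Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
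For functions of self-adjoint operators, a Lipschitz estimate in the trace norm is equivalent to a Lipschitz estimate in the operator norm. We prove that this equivalence fails for normal operators: there is a compactly supported $C^1$ function on the plane that satisfies the trace norm estimate and is not operator Lipschitz. The equivalence fails on every closed set that cannot be covered by countably many Lipschitz graphs, and also on a certain $C^1$ arc. As an application, we find a commutator equation that is always solvable in bounded operators but has no bounded linear solution operator.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{In}

M.G. Krein asked for which functions $f$ on $\R$ a trace class perturbation of a self-adjoint operator $A$ always produces a trace class perturbation of $f(A)$. An example of Farforovskaya \cite{F} shows that the Lipschitz condition is not enough. By a theorem of Peller \cite{Pe1} (see also the survey \cite{AP1}, \S\,3.6), the answer is given by the operator Lipschitz functions. They also form the largest class on which the Lifshits--Krein trace formula holds \cite{Pe2}.

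The same class governs non-self-adjoint problems in one variable. Aleksandrov and Peller \cite{AP2} proved that the analytic operator Lipschitz functions on the upper half-plane are the ones that admit Lipschitz estimates for maximal dissipative operators. Their counterparts in the disk form the largest class for the trace formula for contractions \cite{MNP}. It is natural to ask whether this picture survives for normal operators or, equivalently, for commuting pairs of self-adjoint operators.

Let $f$ be a continuous function on a closed set $\fF\subset\C$. It is called {\it operator Lipschitz} if
\begin{equation}
\label{op}
\|f(N_1)-f(N_2)\|\le\const\|N_1-N_2\|,
\end{equation}
and {\it trace class Lipschitz} if
\begin{equation}
\label{tr}
\|f(N_1)-f(N_2)\|_{\bS_1}\le\const\|N_1-N_2\|_{\bS_1},
\end{equation}
for all bounded normal operators $N_1$, $N_2$ with spectra in $\fF$. We write $\OL(\fF)$ and $\TL(\fF)$ for these classes. The best constants serve as their seminorms.

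Classes of this kind on plane sets were studied by Kissin and Shulman \cite{KS}. The commutator versions of \eqref{op} and \eqref{tr} are equivalent on every closed set. It follows that $\OL(\fF)=\TL(\fF)$ when $\bar z$ is commutator Lipschitz on $\fF$, which is the case for lines, circles and compact $C^2$ curves; see \cite{KS} and \cite{AP1}. On the whole plane, the Besov condition of \cite{APPS} implies both estimates. In the norms of $\bS_p$, $1<p<\infty$, every Lipschitz function admits such an estimate, see \cite{PS} and \cite{KPSS}. Recent results for other ideals can be found in \cite{MSZ}. To our knowledge, it has not been decided whether \eqref{op} and \eqref{tr} are equivalent on the plane.

Our aim is to prove that they are not.

\medskip

{\it There is a real compactly supported function $f\in C^1(\C)$ that is trace class Lipschitz on $\C$ and is not operator Lipschitz. Moreover, given any closed set $\fF$ that cannot be covered by countably many Lipschitz graphs, $f$ can be chosen so that $f|\fF\notin\OL(\fF)$.}

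\medskip

Thus Krein's question has a different answer for normal operators. Our function is Lipschitz in $\bS_p$ for every $p\in[1,\infty)$, but not in the operator norm. The two classes already differ on a $C^1$ arc, and on sets of $n$ points the ratio of the two seminorms can be at least a constant multiple of $(\log n)^{1/3}$. It also follows that operator Lipschitzness on the plane cannot be tested on curves. These results are proved in \S\,\ref{con} and \S\,\ref{main}.

In \S\,\ref{eqs} we apply them to the equation $[f(A+\ri B),X]=[A,Z_1]+[B,Z_2]$, where $A$ and $B$ are commuting self-adjoint operators.

The facts about commutators that we need are collected in \S\,\ref{comm}, where we also show that $\OL(\fF)\subset\TL(\fF)$ for every $\fF$. In \S\,\ref{trunc} we prove the trace norm inequality on which the construction rests.

Let us explain why two variables differ from one. On the line, \eqref{op} and \eqref{tr} both say that the divided difference of $f$ is a Schur multiplier, and so they are dual to each other. In the plane, they concern a map defined only on the pairs $([N,Y],[N^*,Y])$. In the operator norm this map extends to all pairs of operators. In the trace norm it need not extend, and the special form of these pairs can be exploited. There is a commutative precedent: the Sobolev space $W^{1,1}(\R^2)$ has Fourier multipliers that do not come from measures \cite{Po}. We borrow from the martingale approach to such spaces \cite{ASW} the idea of treating separately the steps at which the $L^1$ norm changes appreciably and those at which it does not.

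\section{\bf Normal operators and commutators}
\label{comm}

All operators below are bounded, and $[X,Y]\df XY-YX$. We put $\|X\|_{\bS_1}=\infty$ if $X\notin\bS_1$. The trace norm is then lower semicontinuous with respect to convergence in the operator norm. The spectral measure of a normal operator $N$ is denoted by $E_N$, and $\const$ stands for absolute constants. If $Y=Y^*$, then $[N^*,Y]=-[N,Y]^*$. Hence, in either norm, the commutators of $Y$ with $N^*$, $\re N$ and $\im N$ are no larger than $[N,Y]$.

The next two lemmas are standard, cf. \cite{AP1}.

\begin{lem}
\label{red}
In either of the two norms, inequality \eqref{op}, respectively \eqref{tr}, holds with constant $C$ if and only if
$$
\|[f(N),Y]\|\le C\|[N,Y]\|
$$
in that norm for all normal $N$ with spectrum in $\fF$ and all self-adjoint $Y$.
\end{lem}

\Pf To obtain the commutator estimate, apply the Lipschitz estimate to $N$ and $N_t=e^{\ri tY}Ne^{-\ri tY}$. Use the inequality $\|N_t-N\|\le|t|\cdot\|[N,Y]\|$, divide by $|t|$, and let $t\to0$. For the converse, take $N=N_1\oplus N_2$ and $Y=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. $\bl$

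\begin{lem}
\label{smooth}
Let $\varphi\in C_c^\infty(\C)$. There is a number $C_\varphi$ such that each function $g(z)=\delta\varphi((z-a)/\delta)$, $a\in\C$, $\delta>0$, satisfies
$$
\|[g(N),Y]\|_{\bS_1}\le C_\varphi\|[N,Y]\|_{\bS_1}
$$
for all normal $N$ and all self-adjoint $Y$.
\end{lem}

\Pf Replacing $N$ with $(N-aI)/\delta$, we may assume that $g=\varphi$. Write $\varphi(z)=\int_\C e^{\ri\re(\bar\xi z)}\gamma(\xi)\,d\xi$ with a Schwartz function $\gamma$. For $H=\re(\bar\xi N)$ we have
$$
\|[e^{\ri H},Y]\|_{\bS_1}\le\|[H,Y]\|_{\bS_1}\le|\xi|\cdot\|[N,Y]\|_{\bS_1}.
$$
So we can take $C_\varphi=\int|\xi\gamma(\xi)|\,d\xi$. $\bl$

\medskip

We use the following theorem of Bhatia, Davis and McIntosh \cite{BDM}.

\medskip

{\it There is an absolute constant $c_0$ such that if $N$ is normal, $X$ is bounded, and $F,G\subset\C$ are Borel sets at distance at least $\delta>0$, then}
\begin{equation}
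\label{bdm}
\|E_N(F)XE_N(G)\|_{\bS_1}\le\frac{c_0}\delta\|E_N(F)[N,X]E_N(G)\|_{\bS_1}.
\end{equation}

For a closed disk $D$, we denote by $\frac12D$ the concentric closed disk of half the radius.

\begin{lem}
\label{edge}
Let $D$ be a closed disk of radius $r$, and let $h$ be a continuous function supported in $\frac12D$ with $|h|\le r$. If $N$ is normal and $E_N(D)XE_N(D)=0$, then
$$
\|[h(N),X]\|_{\bS_1}\le4c_0\|[N,X]\|_{\bS_1}.
$$
\end{lem}

\Pf We have $h(N)X=h(N)E_N(\frac12D)XE_N(\C\setminus D)$. By \eqref{bdm}, the trace norm of this operator is at most $2c_0\|[N,X]\|_{\bS_1}$. The operator $Xh(N)$ is estimated in the same way. $\bl$

\medskip

The following result is probably known to specialists. We include it to show that the difference between the two classes goes in one direction only.

\begin{thm}
\label{incl}
For every closed set $\fF$ we have $\|f\|_{\TL(\fF)}\le2\|f\|_{\OL(\fF)}$.
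\end{thm}

\Pf Let $\|f\|_{\OL(\fF)}\le1$. Applying Lemma \ref{red} to $N\oplus N$ and $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, we get
$$
\|[f(N),X]\|\le\max\big\{\|[N,X]\|,\|[N^*,X]\|\big\}
$$
for every $X$. Let $F\subset\fF$ consist of $n$ points, and let $D$ be the diagonal $n\times n$ matrix with spectrum $F$. The last inequality shows that the map $[D,X]\oplus[D^*,X]\mapsto[f(D),X]$ is completely contractive. By Wittstock's theorem (\cite{Pa}, Ch.~8), it extends to a complete contraction $M_n\oplus M_n\to M_n$. Averaging over left and right multiplications by diagonal unitary matrices, we can make the extension a bimodule map over the diagonal matrices. Hence there are Schur multipliers $\Phi_1$, $\Phi_2$ on $F\times F$ of norm at most $1$ such that
$$
f(z)-f(w)=(z-w)\Phi_1(z,w)+(\bar z-\bar w)\Phi_2(z,w),\quad z,w\in F.
$$

Now let $N$ be normal with spectrum in $\fF$ and let $Y=Y^*$. Choose a normal operator $N'$ with finite spectrum $F\subset\fF$ such that $\|N-N'\|<\varepsilon$ and $\|f(N)-f(N')\|<\varepsilon$. The transformers
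$$
\mathcal T_jX=\sum_{z,w\in F}\Phi_j(z,w)E_{N'}(\{z\})XE_{N'}(\{w\}),\quad j=1,2,
$$
are contractive in both norms, and $[f(N'),Y]=\mathcal T_1[N',Y]+\mathcal T_2[(N')^*,Y]$. Therefore $[f(N),Y]$ is within $6\varepsilon\|Y\|$, in the operator norm, of $\mathcal T_1[N,Y]+\mathcal T_2[N^*,Y]$. The trace norm of the latter operator is at most $2\|[N,Y]\|_{\bS_1}$. Let $\varepsilon\to0$ and apply Lemma \ref{red}. $\bl$

\section{\bf Block diagonal truncations and the polar decomposition}
\label{trunc}

If $T=V|T|$ is the polar decomposition, then $T=VT^*V$. We need a stable form of this identity.

\begin{lem}
\label{polar}
Let $\|T\|_{\bS_1}\le1$, $\|W\|\le1$, and put $\ell=\|T\|_{\bS_1}-\re\trace(W^*T)$. Then
$$
\|T-WT^*W\|_{\bS_1}\le2\sqrt{2\ell}.
$$
\end{lem}

\Pf Let $T=V|T|$ be the polar decomposition. Then
$$
\big\|(V-W)|T|^{1/2}\big\|_{\bS_2}^2=\|T\|_{\bS_1}+\big\|W|T|^{1/2}\big\|_{\bS_2}^2-2\re\trace(W^*T)\le2\ell.
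$$
The same computation for $T^*$ and $W^*$ gives $\big\||T^*|^{1/2}(V-W)\big\|_{\bS_2}^2\le2\ell$. It remains to use the identities
$$
T-WT^*W=(V-W)T^*V+WT^*(V-W),\qquad T^*=|T|^{1/2}V^*|T^*|^{1/2},
$$
and the Cauchy--Schwarz inequality. $\bl$

\medskip

Fix a positive integer $m$. The letters $s$ and $t$ will denote words of length at most $m$ in the alphabet $\{+,-\}$. We write $|s|$ for the length of $s$, $\varnothing$ for the empty word, and $t\succeq s$ if $t$ begins with $s$.

Let $P_s$ be orthogonal projections such that $P_{s+}P_{s-}=0$ and $P_{s+}+P_{s-}\le P_s$ whenever $|s|<m$. Put
\begin{equation}
\label{Ek}
\E_kX\df\sum_{|s|=k}P_sXP_s,\quad0\le k\le m.
\end{equation}
The maps $\E_k$ are contractions on $\bS_1$, they commute with taking adjoints, and $\E_j\E_k=\E_{\max\{j,k\}}$.

For a general $T$, multiplying the differences $\E_{k-1}T-\E_kT$ by unimodular numbers can increase the trace norm by a factor of order $m$. The next theorem says that one particular choice of numbers does better when each difference is close to a scalar multiple of a self-adjoint operator.

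\begin{thm}
\label{key}
Let $\|T\|_{\bS_1}\le1$ and put $K_k=\E_{k-1}T-\E_kT$, $1\le k\le m$. Suppose that $S_k$ are self-adjoint trace class operators and $\zeta_k$ are complex numbers of modulus $1$. Then
$$
\Big\|\sum_{k=1}^m\zeta_k^3S_k\Big\|_{\bS_1}\le20\,m^{2/3}+3\sum_{k=1}^m\|K_k-\zeta_kS_k\|_{\bS_1}.
$$
\end{thm}

\Pf Put $T_k=\E_kT$ and $\rho_k=\|K_k-\zeta_kS_k\|_{\bS_1}$. Fix $0\le a<b\le m$ and let
$$
\ell=\|T_a\|_{\bS_1}-\|T_b\|_{\bS_1}\ge0.
$$
Let $W$ be the partial isometry in the polar decomposition of $T_b$. Then $W=\E_bW$, and so $W$ commutes with every $P_s$ with $|s|\le b$. Moreover,
$$
\trace(W^*T_a)=\trace(W^*T_b)=\|T_b\|_{\bS_1}.
$$
By Lemma \ref{polar}, $\|T_a-WT_a^*W\|_{\bS_1}\le2\sqrt{2\ell}$. Applying $\E_{k-1}-\E_k$ for $a<k\le b$, we obtain
$$
\|K_k-WK_k^*W\|_{\bS_1}\le4\sqrt{2\ell}.
$$
Since $S_k$ is self-adjoint, $\|K_k^*-\bar\zeta_k^2K_k\|_{\bS_1}\le2\rho_k$. Hence
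$$
\|\zeta_k^2K_k-WK_kW\|_{\bS_1}\le4\sqrt{2\ell}+2\rho_k,
$$
and therefore
$$
\|\zeta_k^3S_k-WK_kW\|_{\bS_1}\le4\sqrt{2\ell}+3\rho_k.
$$
The operator $W$ does not depend on $k$. So the sum of the operators $WK_kW$ over $a<k\le b$ is $W(T_a-T_b)W$, which has trace norm at most $2$. Thus
\begin{equation}
\label{block}
\Big\|\sum_{a<k\le b}\zeta_k^3S_k\Big\|_{\bS_1}\le2+4(b-a)\sqrt{2\ell}+3\sum_{a<k\le b}\rho_k.
\end{equation}

Let $M=\lceil m^{1/3}\rceil\le2m^{1/3}$. Split $\{1,\dots,m\}$ into $J\le2m^{2/3}$ consecutive blocks of length at most $M$. The corresponding numbers $\ell$ add up to $\|T_0\|_{\bS_1}-\|T_m\|_{\bS_1}\le1$. Summing \eqref{block} over the blocks and using the Cauchy--Schwarz inequality, we get the bound
$$
2J+4M\sqrt{2J}+3\sum_{k=1}^m\rho_k\le20\,m^{2/3}+3\sum_{k=1}^m\rho_k.\quad\bl
$$

\section{\bf The construction and Lipschitz type estimates}
\label{con}

In this section we construct smooth functions whose trace class Lipschitz seminorm is $O(m^{2/3})$ and whose operator Lipschitz seminorm is at least $m/6$. Put
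$$
\omega\df e^{2\pi\ri/3},\qquad\lambda\df\frac1{100\,m}.
$$

By an {\it $m$-tree} we mean a family of closed disks $D_s$, $|s|\le m$, with centers $z_s$ and radii $r_s$, that has the following property. For $|s|=k-1$, $1\le k\le m$, the number $\delta_s\df|z_{s+}-z_{s-}|$ is positive and
\begin{equation}
\label{tree}
|z_{s+}-z_{s-}-\omega^k\delta_s|\le\lambda\delta_s,\qquad
r_{s\pm}=\lambda\delta_s,\qquad
|z_{s\pm}-z_s|+\delta_s\le\frac{r_s}2.
\end{equation}
In particular, $D_{s+}$ and $D_{s-}$ lie in $\frac12D_s$, and the distance between them is at least $\delta_s/2$. The $2^m$ distinct points $z_t$, $|t|=m$, are called the {\it leaves}. The existence of $m$-trees will be seen in the proof of Theorem \ref{glav}.

Fix once and for all a function $\varphi\in C^\infty(\C)$ such that $0\le\varphi\le1$, $\varphi(z)=1$ for $|z|\le1/4$, and $\varphi(z)=0$ for $|z|\ge1/2$. Put
$$
g_s(z)\df\delta_s\varphi\Big(\frac{z-z_{s+}}{\delta_s}\Big),\quad|s|<m,
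\qquad\text{and}\qquad
h_s\df\sum_{t\succeq s,\ |t|<m}g_t,\quad|s|\le m.
$$
We call $f\df h_\varnothing$ the {\it function of the tree}. It is real and belongs to $C_c^\infty(\C)$.

The function $g_s$ is supported in $\frac12D_s$. It equals $\delta_s$ on $D_{s+}$ and vanishes on $D_{s-}$. We have $h_s=0$ for $|s|=m$ and $h_s=g_s+h_{s+}+h_{s-}$ for $|s|<m$. By downward induction on $|s|$,
\begin{equation}
\label{hs}
h_s\ \text{is supported in}\ \tfrac12D_s\qquad\text{and}\qquad0\le h_s\le r_s.
\end{equation}
If $t\not\succeq s$, then $g_t$ is constant on $D_s$. Hence $f-h_s$ is constant on $D_s$.

Let $N$ be a normal operator and put $P_s\df E_N(D_s)$. Suppose that $|s|=k-1<m$ and $X=P_{s+}XP_{s-}$. Then
\begin{align*}
[N,X]&=(z_{s+}-z_{s-})X+(N-z_{s+}I)X-X(N-z_{s-}I),\\
[f(N),X]&=\delta_sX+h_{s+}(N)X-Xh_{s-}(N).
\end{align*}
By \eqref{tree} and \eqref{hs}, both in the operator norm and in the trace norm,
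\begin{equation}
\label{split}
\big\|[N,X]-\omega^k\delta_sX\big\|\le3\lambda\delta_s\|X\|,\qquad
\big\|[f(N),X]-\delta_sX\big\|\le2\lambda\delta_s\|X\|.
\end{equation}
If instead $X=P_{s-}XP_{s+}$, the same inequalities hold with $\delta_sX$ replaced by $-\delta_sX$ on their left-hand sides.

\begin{thm}
\label{upper}
If $f$ is the function of an $m$-tree, then $\|f\|_{\TL(\C)}\le\const m^{2/3}$.
\end{thm}

\Pf Let $N$ be normal and let $Y$ be self-adjoint. Put
$$
T=\ri[N,Y],\qquad S=\ri[f(N),Y],
$$
and assume that $\|T\|_{\bS_1}\le1$. By Lemma \ref{red}, it suffices to prove that $\|S\|_{\bS_1}\le\const m^{2/3}$. The operator $S$ is self-adjoint, and it belongs to $\bS_1$ by Lemma \ref{smooth}.

Define $\E_k$ by \eqref{Ek} with $P_s=E_N(D_s)$, and put
$$
K_k=\E_{k-1}T-\E_kT,\qquad S_k=\E_{k-1}S-\E_kS.
$$
Since $f$ is constant on each disk $D_s$ with $|s|=m$, we have $\E_mS=0$. Lemma \ref{edge}, applied to $h=f$, $D=D_\varnothing$ and $X=Y-\E_0Y$, gives $\|S-\E_0S\|_{\bS_1}\le8c_0$. So it remains to estimate $\sum_kS_k$. We apply Theorem \ref{key} with $\zeta_k=\omega^k$. As $\zeta_k^3=1$, the proof will be complete once we show that
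\begin{equation}
\label{errors}
\sum_{k=1}^m\|K_k-\omega^kS_k\|_{\bS_1}\le\const\sqrt m.
\end{equation}

For $|s|<m$, put $Q_s=P_{s+}+P_{s-}$ and $R_s=P_s-Q_s$. Consider the self-adjoint operators
$$
Y_s'=P_{s+}YP_{s-}+P_{s-}YP_{s+},\qquad
Y_s''=P_sYP_s-Q_sYQ_s=R_sYP_s+Q_sYR_s.
$$
Then $\E_{k-1}Y-\E_kY=\sum_{|s|=k-1}(Y_s'+Y_s'')$, and so
$$
K_k-\omega^kS_k=\ri\sum_{|s|=k-1}\big[N-\omega^kf(N),\,Y_s'+Y_s''\big].
$$

We first treat the operators $Y_s'$. By \eqref{bdm},
$$
\delta_s\|P_{s-}YP_{s+}\|_{\bS_1}=\delta_s\|P_{s+}YP_{s-}\|_{\bS_1}\le2c_0\|P_sTP_s\|_{\bS_1}.
$$
Together with \eqref{split}, this gives
$$
\big\|[N-\omega^kf(N),Y_s']\big\|_{\bS_1}\le20c_0\lambda\|P_sTP_s\|_{\bS_1},\quad|s|=k-1.
$$
For each $k$ we have $\sum_{|s|=k-1}\|P_sTP_s\|_{\bS_1}\le1$. Hence the operators $Y_s'$ contribute at most $20c_0\lambda m\le c_0$ to the sum in \eqref{errors}.

We turn to the operators $Y_s''$. Since $Y_s''=P_sY_s''P_s$ and $f-h_s$ is constant on $D_s$,
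$$
[f(N),Y_s'']=[g_s(N),Y_s'']+[h_{s+}(N),Y_s'']+[h_{s-}(N),Y_s''].
$$
Lemma \ref{smooth} applies to the first term. Lemma \ref{edge} applies to the other two, by \eqref{hs} and because $P_{s\pm}Y_s''P_{s\pm}=0$. Thus
$$
\big\|[N-\omega^kf(N),Y_s'']\big\|_{\bS_1}\le\const\|[N,Y_s'']\|_{\bS_1}
\le\const\big(\|R_sTP_s\|_{\bS_1}+\|P_sTR_s\|_{\bS_1}\big).
$$
The projections $R_s$, $|s|<m$, correspond to the disjoint sets $D_s\setminus(D_{s+}\cup D_{s-})$. Hence $\sum_{|s|<m}R_s\le I$, while $\sum_{|s|<m}P_s\le mI$. Write $T=|T^*|^{1/2}V|T|^{1/2}$ with a partial isometry $V$. By the Cauchy--Schwarz inequality,
$$
\sum_{|s|<m}\|R_sTP_s\|_{\bS_1}\le\Big(\sum_{|s|<m}\trace R_s|T^*|\Big)^{1/2}\Big(\sum_{|s|<m}\trace P_s|T|\Big)^{1/2}\le\sqrt m.
$$
The same bound holds for the operators $P_sTR_s$. This proves \eqref{errors}. $\bl$

\medskip

The lower estimate is a matrix version of the familiar example of a dyadic martingale that is stopped at its first negative step.

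\begin{thm}
\label{lower}
Let $f$ be the function of an $m$-tree, and let $N$ be the diagonal $2^m\times2^m$ matrix whose diagonal entries are the leaves. Then there is a self-adjoint matrix $Y$ such that
$$
\|[N,Y]\|\le3\qquad\text{and}\qquad\|[f(N),Y]\|\ge m/2.
$$
\end{thm}

\Pf Let $\{e_t\}_{|t|=m}$ be the standard basis, so that $Ne_t=z_te_t$. Consider the unit vectors
$$
v_s=2^{-(m-|s|)/2}\sum_{t\succeq s,\ |t|=m}e_t.
$$
Then $v_s$ lies in the range of $P_s$, and $v_s=(v_{s+}+v_{s-})/\sqrt2$ for $|s|<m$. Put
$$
X_s=\delta_s^{-1}(\,\cdot\,,v_{s-})v_{s+},\qquad
Y=-\ri\sum_{|s|<m}(X_s-X_s^*),\qquad
H_k=\sum_{|s|=k-1}\delta_s(X_s+X_s^*).
$$
We apply \eqref{split} to $X_s$ and $X_s^*$. Different words of the same length give operators acting on orthogonal subspaces, and so
$$
\Big\|\ri[N,Y]-\sum_{k=1}^m\omega^kH_k\Big\|\le6\lambda m,\qquad
\Big\|\ri[f(N),Y]-\sum_{k=1}^mH_k\Big\|\le4\lambda m.
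$$

Let $\Pi_k$ be the orthogonal projection onto the span of $\{v_s:|s|=k\}$. Then $\Pi_0\le\Pi_1\le\dots\le\Pi_m=I$. The operator $\delta_s(X_s+X_s^*)$ fixes $v_{s+}+v_{s-}$ and changes the sign of $v_{s+}-v_{s-}$. Hence
$$
H_k=\Pi_{k-1}-(\Pi_k-\Pi_{k-1}).
$$
On the range of $\Pi_0$ every $H_k$ is the identity, so $\|\sum_kH_k\|\ge m$, and $\sum_k\omega^kH_k$ acts there as the number $\sum_{k=1}^m\omega^k$. On the range of $\Pi_j-\Pi_{j-1}$, the operator $\sum_k\omega^kH_k$ acts as the number $-\omega^j+\sum_{j<k\le m}\omega^k$. Any sum of consecutive powers of $\omega$ has modulus at most $1$. Hence $\|\sum_k\omega^kH_k\|\le2$. Since $\lambda m=1/100$, the result follows. $\bl$

\begin{cor}
\label{finite}
There is an absolute constant $c>0$ such that for every $n\ge2$ one can find a set $F\subset\C$ of $n$ points and a function $f\in C_c^\infty(\C)$ with
$$
\|f\|_{\TL(\C)}\le1\qquad\text{and}\qquad\|f\|_{\OL(F)}\ge c(\log n)^{1/3}.
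$$
\end{cor}

\Pf Let $m=\lfloor\log_2n\rfloor$, and let $F$ be any set of $n$ points containing the leaves of an $m$-tree. Normalize the function of this tree, and apply Theorems \ref{upper} and \ref{lower} and Lemma \ref{red}. $\bl$

\section{\bf Trace class Lipschitz functions that are not operator Lipschitz}
\label{main}

By a {\it Lipschitz graph} we mean a rotated copy of the graph of a Lipschitz function from $\R$ to $\R$. Condition (a) below holds for $\C$, for the closed half-plane, and for every closed set of Hausdorff dimension greater than $1$.

\begin{thm}
\label{glav}
Let $\fF$ be one of the following sets:

{\em(a)} an arbitrary closed subset of $\C$ that cannot be covered by countably many Lipschitz graphs;

{\em(b)} the graph of a suitably chosen function $\psi\in C^1[0,1]$.

Then there is a real compactly supported function $f\in C^1(\C)$ such that
$$
f\in\TL(\C)\qquad\text{and}\qquad f|\fF\notin\OL(\fF).
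$$
In particular, $\OL(\fF)$ is a proper subset of $\TL(\fF)$.
\end{thm}

\Pf In each case we will find a closed disk $\Delta$, real functions $f_m\in C^\infty(\C)$ supported in $\Delta$, diagonal matrices $N_m$ with simple spectra contained in $\fF\cap\Delta$, and self-adjoint matrices $Y_m$ such that
\begin{equation}
\label{goal}
\|[N_m,Y_m]\|\le1\qquad\text{and}\qquad
\lim_{m\to\infty}\frac{\|[f_m(N_m),Y_m]\|}{\|f_m\|_{\TL(\C)}}=\infty.
\end{equation}

Let us first see that this is enough. Let $\mathscr X$ be the space of real $C^1$ functions supported in $\Delta$ that belong to $\TL(\C)$, equipped with the norm $\|\cdot\|_{\TL(\C)}$. This norm dominates the Lipschitz constant, and hence a multiple of the $C^1$ norm. It is also lower semicontinuous under uniform convergence. Thus $\mathscr X$ is a Banach space. The maps $f\mapsto[f(N_m),Y_m]$ are bounded on $\mathscr X$, and by \eqref{goal} their norms tend to infinity. By the uniform boundedness principle, there is $f\in\mathscr X$ such that
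\begin{equation}
\label{unb}
\sup_m\|[f(N_m),Y_m]\|=\infty.
\end{equation}
By Lemma \ref{red}, $f|\fF\notin\OL(\fF)$. The last assertion of the theorem then follows from Theorem \ref{incl}.

\medskip

(a) Remove from $\fF$ all relatively open subsets that can be covered by countably many Lipschitz graphs, and let $G$ be the remaining closed set. By the Lindel\"of property, $\fF\setminus G$ can be covered by countably many Lipschitz graphs. Therefore $G\ne\varnothing$, and if $U$ is a disk centered at a point of $G$, then $G\cap U$ is not contained in a Lipschitz graph.

It follows that for every $k$ the set $G\cap U$ contains distinct points $z$ and $w$ such that
\begin{equation}
\label{chord}
\Big|\frac{z-w}{|z-w|}-\omega^k\Big|\le\lambda.
\end{equation}
Indeed, otherwise the rotation that takes $\omega^k$ to $\ri$ would turn $G\cap U$ into a set whose chords have bounded slopes. Such a set lies on the graph of a Lipschitz function.

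Let $\Delta$ be a closed disk of radius $1$ centered at a point of $G$. We construct an $m$-tree with $D_\varnothing=\Delta$ and with all centers in $G$. Suppose that $D_s$ has been chosen and $|s|=k-1<m$. Choose points $z_{s+}=z$ and $z_{s-}=w$ of $G$ that satisfy \eqref{chord} and are within $r_s/8$ of $z_s$. Put $r_{s\pm}=\lambda\delta_s$. Then $\delta_s\le r_s/4$, and \eqref{tree} holds.

Let $f_m$ be the function of this tree. Take $N_m=N$ and $Y_m=Y/3$, where $N$ and $Y$ are given by Theorem \ref{lower}. By Theorem \ref{upper}, the ratio in \eqref{goal} is at least a constant multiple of $m^{1/3}$.

\medskip

(b) Let $\Delta$ be the closed unit disk. For each $m$, take an $m$-tree with $D_\varnothing=\Delta$; it exists by the argument above with $G=\C$. Let $f$ be its function, and let $N$ and $Y$ be given by Theorem \ref{lower}.

If $z\in D_{s+}$ and $w\in D_{s-}$, where $|s|=k-1$, then $|z-w-\omega^k\delta_s|\le3\lambda\delta_s$. Since $|\re\omega^k|\ge1/2$ and $|\im\omega^k|\le\sqrt3/2$, the chords joining the leaves have slopes of modulus less than $2$. Hence the leaves lie on the graph of a $C^\infty$ function $\psi_m$ supported in $[-2,2]$ with $|\psi_m'|\le4$.

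Put $\varepsilon_m=2^{-m-3}$ and
$$
\Lambda_m(x+\ri y)=2^{-m}+\varepsilon_m\big(x+\ri m^{-1/6}y\big),\quad x,y\in\R.
$$
The intervals $\Lambda_m([-2,2])$ are pairwise disjoint subsets of $(0,1)$. Over the $m$th interval, let the graph of $\psi$ be the image under $\Lambda_m$ of the graph of $\psi_m$. Put $\psi=0$ elsewhere. Since $|\psi'|\le4m^{-1/6}$ on the $m$th interval, $\psi\in C^1[0,1]$.

Now let
$$
f_m=\varepsilon_m\,f\circ\Lambda_m^{-1},\qquad N_m=\Lambda_m(N),\qquad Y_m=(6\varepsilon_m)^{-1}Y.
$$
Then $f_m$ is supported in $\Delta$, and the spectrum of $N_m$ lies in $\Delta$ and on the graph of $\psi$. Considering real and imaginary parts separately, we see that $\|[N_m,Y_m]\|\le1$ and
$$
\|f_m\|_{\TL(\C)}\le(1+m^{1/6})\|f\|_{\TL(\C)}\le\const m^{5/6}.
$$
On the other hand, $\|[f_m(N_m),Y_m]\|=\frac16\|[f(N),Y]\|\ge m/12$. This gives \eqref{goal}. $\bl$

\begin{cor}
There is a compactly supported function $f\in C^1(\C)$ that is not operator Lipschitz, although $f\circ\gamma\in\OL(\R)$ for every operator Lipschitz function $\gamma:\R\to\C$.
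\end{cor}

\Pf Take $f$ from Theorem \ref{glav} with $\fF=\C$. By Theorem \ref{incl}, $\gamma\in\TL(\R)$. For a self-adjoint operator $A$, the operator $\gamma(A)$ is normal and $(f\circ\gamma)(A)=f(\gamma(A))$. Hence $f\circ\gamma\in\TL(\R)$. It remains to use Peller's theorem that $\TL(\R)=\OL(\R)$, see \cite{Pe1} and \cite{AP1}, \S\,3.6. $\bl$

\medskip

{\bf Remark.} We do not know the best exponent in Corollary \ref{finite}, and we do not have an intrinsic description of $\TL(\C)$. The proof of Theorem \ref{upper} uses spectral projections and adjoints. It therefore does not decide whether the two estimates differ for analytic functions of commuting pairs of dissipative operators.

\section{\bf Commutator equations}
\label{eqs}

Johnson and Williams \cite{JW} showed that, for a normal operator $N$, the solvability of $[f(N),X]=[N,Z]$ for every bounded $X$ is governed by a Schur multiplier condition on the divided difference of $f$. With two unknown operators the situation changes. The following theorem is an operator analog of the result of Bourgain and Brezis \cite{BB} on the equation $\operatorname{div}Y=f$, which has bounded solutions that cannot be chosen linearly.

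\begin{thm}
Let $f$ be the function constructed in the proof of Theorem {\em\ref{glav}} for $\fF=\C$.

{\em(i)} For all commuting self-adjoint operators $A$, $B$ and every bounded operator $X$, the equation
\begin{equation}
\label{div}
[f(A+\ri B),X]=[A,Z_1]+[B,Z_2]
\end{equation}
has a solution with $\|Z_j\|\le2\|f\|_{\TL(\C)}\|X\|$, $j=1,2$.

{\em(ii)} There are commuting self-adjoint operators $A$, $B$ for which no pair of bounded linear maps $X\mapsto Z_1$, $X\mapsto Z_2$ solves \eqref{div} for all $X$.
\end{thm}

\Pf (i) Put $N=A+\ri B$ and let $Y\in\bS_1$. Applying Lemma \ref{red} to $\re Y$ and $\im Y$, we get
$$
\|[f(N),Y]\|_{\bS_1}\le2\|f\|_{\TL(\C)}\big(\|[A,Y]\|_{\bS_1}+\|[B,Y]\|_{\bS_1}\big).
$$
So the map $([A,Y],[B,Y])\mapsto\trace(X[f(N),Y])$ is a well defined linear functional on a subspace of the $\ell^1$-sum $\bS_1\oplus\bS_1$. Its norm is at most $2\|f\|_{\TL(\C)}\|X\|$. By the Hahn--Banach theorem, there are operators $Z_1$ and $Z_2$ with the required bounds such that
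$$
\trace(X[f(N),Y])=\trace(Z_1[A,Y])+\trace(Z_2[B,Y]),\quad Y\in\bS_1.
$$
This is equivalent to \eqref{div}.

\medskip

(ii) Let $N_m=A_m+\ri B_m$ and $Y_m$ be the matrices in \eqref{unb}. Put $A=\bigoplus_mA_m$ and $B=\bigoplus_mB_m$. Suppose that there are linear maps of norm at most $C$ that solve \eqref{div}. Compressing them to the $m$th summand, we obtain linear maps $\mathcal Z_1$, $\mathcal Z_2$ of norm at most $C$ that solve \eqref{div} for $A_m$ and $B_m$.

For diagonal unitary matrices $U$ and $V$, the maps $X\mapsto U^*\mathcal Z_j(UXV)V^*$ also solve this equation. Averaging over $U$ and $V$, we may assume that $\mathcal Z_1$ and $\mathcal Z_2$ are bimodule maps over the diagonal matrices. Then
$$
[f(N_m),Y_m]=\mathcal Z_1([A_m,Y_m])+\mathcal Z_2([B_m,Y_m]).
$$
Hence $\|[f(N_m),Y_m]\|\le2C\|[N_m,Y_m]\|\le2C$ for every $m$. This contradicts \eqref{unb}. $\bl$

\end{document}
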